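# A short proof of the stable splitting of factorisation homology of generalised surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kranhold has determined the group-completion of the moduli space of the manifolds $W_{g,1}$ decorated by an algebra over the $\theta$-framed little discs operad. We give a shorter proof of his theorem in its full generality. It works directly with the two-sided bar construction that defines this moduli space. It needs neither a surface operad, nor the theory of operads with homological stability, nor colimits of $\infty$-operads.

## 1 Motivation and overview

### 1.1 Decoupling on moduli spaces

Bödigheimer and Tillmann [BT] showed that, for large genus, the moduli space of surfaces with marked points has the homology of a product. One factor is the moduli space of unmarked surfaces, and the other records the points alone. Bonatto extended this to manifolds of higher dimension [Bo1] and, for surfaces, to particles labelled by a framed $E_2$-algebra [Bo2]. In the latter case her second factor is a semi-simplicial space of labelled discs in $\mathbb R^\infty$. Kranhold [Kr] treated such labels in every even dimension and identified the spectrum that the second factor gives rise to.

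### 1.2 Aim and setting of this work

Let $\theta\colon L\to \mathrm{BO}(2n)$ be a tangential structure and $A$ an algebra over the $\theta$-framed little discs operad $E^\theta_{2n}$. Put $W_{g,1}=(\#^gS^n\times S^n)\setminus\mathring D^{2n}$. The space $W^\theta_{g,1}[A]$ parametrises $\theta$-framed manifolds of type $W_{g,1}$ together with a point in their factorisation homology with coefficients in $A$. Boundary-connected sum makes
$$W^\theta_{*,1}[A]=\coprod_{g\ge0}W^\theta_{g,1}[A]$$
an $A_\infty$-algebra. Our aim is a direct computation of its group-completion.

### 1.3 Results

Write $UA$ for the $E_{2n}$-algebra underlying $A$, and $\mathrm B^{2n}UA$ for its iterated bar construction. We reprove the main theorem of [Kr].

**Theorem A** (Kranhold). *Let $n\ge1$. For every spherical $\theta\colon L\to\mathrm{BO}(2n)$ whose total space is $n$-connected, and every $E^\theta_{2n}$-algebra $A$, the spectrum $\Sigma^{\infty-2n}\mathrm B^{2n}UA$ admits an $A_\infty$-action of $\Omega L$ such that, as loop spaces,*
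$$\Omega\mathrm B\,W^\theta_{*,1}[A]\simeq\mathbb Z\times\Omega^\infty_0\mathrm{MT}\theta\times\Omega^\infty\bigl((\Sigma^{\infty-2n}\mathrm B^{2n}UA)_{h\Omega L}\bigr).$$

### 1.4 Strategy

The proof in [Kr], the only one known to me, has three stages. It first constructs a model of the generalised surface operad, links it to $E^\theta_{2n}$ through a third operad, and identifies $W^\theta_{*,1}[A]$ with a pushforward. It then extends the splitting theorem for operads with homological stability [Ti, BBPTY] to such pushforwards. Finally, it uses the description of $E_{2n}^\theta$ as a colimit of $\infty$-operads from [HKK].

The first two stages can be avoided, because it is never necessary to glue one manifold into a hole of another. By definition, $W^\theta_{*,1}[A]$ is a bar construction on the right module of manifolds with embedded discs. Forgetting the discs is a module map that respects boundary-connected sums, and this already gives the splitting. Let $\mathcal M$ be the undecorated moduli space, and let $E_\infty\otimes_{E_d^\theta}A$ be the derived free $E_\infty$-algebra on the $E_d^\theta$-algebra $A$.

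**Proposition B.** *Under the hypotheses of Theorem A, forgetting the discs induces a map of $E_{2n}$-algebras*
$$\Phi\colon W^\theta_{*,1}[A]\longrightarrow\mathcal M\times(E_\infty\otimes_{E^\theta_{2n}}A)$$
*which becomes an equivalence after group-completion.*

We replace the third stage by a check on free algebras, which gives the following.

**Proposition C.** *For every tangential structure $\theta\colon L\to\mathrm{BO}(d)$ and every $E_d^\theta$-algebra $A$, there is an $A_\infty$-action of $\Omega L$ on $\Sigma^{\infty-d}\mathrm B^dUA$ with*
$$\mathrm B^\infty(E_\infty\otimes_{E_d^\theta}A)\simeq(\Sigma^{\infty-d}\mathrm B^dUA)_{h\Omega L}.$$

Apart from elementary facts on embeddings and bar constructions, we quote three results, all of which [Kr] uses too. These are the group-completion theorem, the recognition principle, and the computation of the stable homology of undecorated moduli spaces [GRW2].

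Several ideas are borrowed. The map $\Phi$ is a bar-construction form of Bonatto's decoupling map [Bo2]. Inverting the genus in each simplicial degree goes back to [Ti] and is used in [BBPTY, Kr]. The statement of Proposition C and the adjunction argument in Lemma 4.4 are Kranhold's. The semidirect product in Section 4 is that of Salvatore and Wahl [SW], and it takes the place of the cocartesian operad $L^\sqcup$ in [Kr].

## 2 Basic notions

### 2.1 Operads and modules

A *right module* over an operad $\mathcal P$ is a symmetric sequence $\mathcal S$ with associative, unital and equivariant maps $\mathcal S(k)\times\prod_i\mathcal P(r_i)\to\mathcal S(\sum_i r_i)$. It is an *$(\mathcal O,\mathcal P)$-bimodule* if it also has a commuting left action $\mathcal O(k)\times\prod_i\mathcal S(r_i)\to\mathcal S(\sum_i r_i)$. By an *equivalence* we mean a weak equivalence.

**Convention 2.1.** Before forming algebras or bar constructions, we pass to singular simplicial sets. We also multiply the $r$th term of each operad and module by $E\mathfrak S_r$, the $r$th term of the Barratt–Eccles operad. We suppress this factor, which is a point for $r\le1$. The terminal operad then becomes an $E_\infty$-operad, denoted $E_\infty$, to which every operad maps. Moreover,
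$$\mathcal S\circ X:=\coprod_{r\ge0}\mathcal S(r)\times_{\mathfrak S_r}X^r$$
is a union of homotopy quotients. We write $\mathrm{Alg}_{\mathcal O}$ for the $\infty$-category obtained from $\mathcal O$-algebras by inverting equivalences; compare [PS].

**Reminder 2.2.** For a right $\mathcal P$-module $\mathcal S$ and a $\mathcal P$-algebra $A$, the two-sided bar construction [Ma, §9] is
$$\mathcal S\otimes_{\mathcal P}A:=\bigl|[p]\mapsto\mathcal S\circ\mathcal P^{\circ p}\circ A\bigr|.$$
It has the following standard properties.

1. It preserves equivalences in all variables, geometric realisations in $A$, and sequential homotopy colimits in $\mathcal S$. A module map that is a homology equivalence in each arity induces a homology equivalence. Indeed, homology equivalences are preserved by products with a fixed space, by homotopy quotients and by realisations.
2. The augmentations $\mathcal S\otimes_{\mathcal P}(\mathcal P\circ X)\to\mathcal S\circ X$ and $\mathcal P\otimes_{\mathcal P}A\to A$ are equivalences, as they have extra degeneracies. So every algebra is equivalent to the realisation of a simplicial algebra that is free in each degree.
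3. If $\mathcal S$ is an $(\mathcal O,\mathcal P)$-bimodule, then $\mathcal S\otimes_{\mathcal P}A$ is an $\mathcal O$-algebra. The functor $\mathcal O\circ(-)$ is the free functor to $\mathrm{Alg}_{\mathcal O}$, and realisations are colimits there. Hence, for an operad map $\mathcal P\to\mathcal O$, the functor $\mathcal O\otimes_{\mathcal P}(-)$ is left adjoint to restriction.

**Reminder 2.3.** Let $E_d$ be the little discs operad. For an $E_d$-algebra $M$, we form $\Omega\mathrm BM$ using $E_1\subseteq E_d$. If $d\ge2$, the *group-completion theorem* [MS] gives a natural isomorphism $H_*(\Omega\mathrm BM)\cong H_*(M)[(\pi_0M)^{-1}]$. Recall also that a homology equivalence between loop spaces is an equivalence.

We use the *recognition principle* [Ma; Se; Lu, §5.2.6] in the following form.

- The functor $\mathrm B^d$ is left adjoint to $\Omega^d$, regarded as a functor from based spaces to $\mathrm{Alg}_{E_d}$.
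- The functor $\mathrm B^\infty$ is left adjoint to $\Omega^\infty$, regarded as a functor from spectra to $\mathrm{Alg}_{E_\infty}$. Moreover, $\Omega^\infty\mathrm B^\infty M\simeq\Omega\mathrm BM$ as loop spaces.
- The $E_d$-algebra underlying $\Omega^\infty Y$ is naturally equivalent to $\Omega^d(\Omega^\infty\Sigma^dY)$.

### 2.2 Tangential structures and framed little discs

**Definition 2.4** (following [KM, Kr]). A *tangential structure* is a fibration $\theta\colon L\to\mathrm{BO}(d)$ with $L$ connected. Let $V_d$ be the universal bundle, and let $\mathrm{Fr}^\theta(W)$ be the space of *$\theta$-framings* of $W$, that is, of bundle maps $TW\to\theta^*V_d$. We call $\theta$ *spherical* if $S^d$ has a $\theta$-framing. Fix a translation-invariant $\theta$-framing $\ell_{0,1}$ of $D^d$. It covers the constant map to a point $b_0\in L$.

A *$\theta$-framed embedding* $(W,\ell)\to(W',\ell')$ is an embedding $\alpha$ together with a Moore path from $\ell$ to $\ell'\circ T\alpha$ on each component of $W$. Composition concatenates these paths. With $\underline r=\{1,\dots,r\}$, the spaces
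$$E_d^\theta(r):=\mathrm{Emb}^\theta(\underline r\times D^d,D^d)$$
form an operad.

Suppose that $\ell'\circ T\alpha=\rho\cdot\ell$ for some $0<\rho\le1$. Then $\alpha$ is made $\theta$-framed by the *scaling path* $t\mapsto e^{-t}\ell$, for $0\le t\le-\log\rho$. Scaling paths are closed under composition. They therefore define an operad map $\imath\colon E_d\to E_d^\theta$, and $U$ is restriction along $\imath$.

Let $\mathrm{Conf}_r$ denote the space of ordered configurations of $r$ points, and put $G:=E_d^\theta(1)$.

**Lemma 2.5.**

1. *For a compact $\theta$-framed manifold $W$, evaluation at the centres of the discs is an equivalence from $\mathrm{Emb}^\theta(\underline r\times D^d,W)$ to the homotopy fibre of $\mathrm{Conf}_r(\mathring W)\to L^r$.*
2. *The monoid $G$ is connected to the Moore loop space $\Omega L$ by a zig-zag of equivalences of monoids.*
3. *The map $E_d(r)\times G^r\to E_d^\theta(r)$ sending $(\beta,g_1,\dots,g_r)$ to $\imath(\beta)\circ(g_1\sqcup\dots\sqcup g_r)$ is an equivalence.*

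*Proof.* Consider the square
$$\begin{array}{ccc}\mathrm{Emb}(\underline r\times D^d,W)&\longrightarrow&\mathrm{Fr}^\theta(D^d)^r\\ \downarrow&&\downarrow\\ \mathrm{Conf}_r(\mathring W)&\longrightarrow&L^r.\end{array}$$
Taking derivatives at the centres identifies the vertical homotopy fibres with $r$-tuples of frames of $TW$ and of $\theta^*V_d$, respectively. The framing of $W$ identifies these with each other. So the square is homotopy cartesian, and its horizontal homotopy fibres give (1).

For $W=D^d$, the bottom map is constant, so (1) reads $E_d^\theta(r)\simeq\mathrm{Conf}_r(\mathring D^d)\times(\Omega L)^r$. In particular, the map $\lambda\colon G\to\Omega L$ that records the loop traced out at the centre is an equivalence. By the same argument, so is its restriction to the submonoid of embeddings fixing the centre. This restriction is a homomorphism, which proves (2).

Scaling paths cover constant paths in $L$. Hence the map in (3), followed by the equivalence of (1), is homotopic to the product of the equivalence $E_d(r)\to\mathrm{Conf}_r(\mathring D^d)$ with $\lambda^r$. ∎

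### 2.3 Decorated moduli spaces

From here until the end of Section 3, let $d=2n$ and let $\theta$ be as in Theorem A. Put $I^\infty=\bigcup_N(-1,1)^N$.

**Construction 2.6.** Consider compact $\theta$-framed $d$-dimensional submanifolds $(W,\ell)$ of $D^d\times I^\infty$ that have boundary $\partial D^d\times0$ and agree with $(D^d\times0,\ell_{0,1})$ near $\partial D^d\times I^\infty$. Those diffeomorphic to a given $W$ form the space
$$\bigl(\mathrm{Emb}_\partial(W,D^d\times I^\infty)\times\mathrm{Fr}^\theta_\partial(W)\bigr)/\mathrm{Diff}_\partial(W).$$
The embedding space is a weakly contractible principal $\mathrm{Diff}_\partial(W)$-space, so this is the homotopy quotient $\mathrm{Fr}^\theta_\partial(W)/\!\!/\mathrm{Diff}_\partial(W)$.

The operad $E_d$ acts on these manifolds by *insertion*. Let $\beta\in E_d(k)$ have components $\beta_i(z)=z_i+\rho_iz$, and extend them by $\beta_i(z,v)=(\beta_i(z),\rho_iv)$. Then $\beta(W_1,\dots,W_k)$ is obtained from $D^d\times0$ by replacing the $i$th little disc with $\beta_i(W_i)$. It is framed by $\rho_i\cdot\ell_i\circ T\beta_i^{-1}$ on $\beta_i(W_i)$ and by $\ell_{0,1}$ elsewhere. These framings agree where they meet. With its scaling path, each $\beta_i$ is a $\theta$-framed embedding $W_i\to\beta(W_1,\dots,W_k)$.

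Fix such a manifold $\sigma=(W_{1,1},\ell_{1,1})$ whose framing is admissible in the sense of [GRW2, Def. 1.2]. This choice is part of the setting of Theorem A. It is possible because $\theta$ is spherical (compare [GRW1, Lem. 7.9]), and we make no other use of that hypothesis.

Let $(W_{g,1},\ell_{g,1})$ be an insertion of $g$ copies of $\sigma$, and let $\mathcal M_g$ be its path-component. All $E_d(k)$ are connected, so $\mathcal M:=\coprod_g\mathcal M_g$ is an $E_d$-algebra with $\pi_0\mathcal M=\mathbb N$.

**Construction 2.7.** Let $\mathcal R_g(r)$ be the space of triples $(W,\ell,\alpha)$ with $(W,\ell)\in\mathcal M_g$ and $\alpha\in\mathrm{Emb}^\theta(\underline r\times D^d,W)$. As above, it is topologised as a homotopy quotient by $\mathrm{Diff}_\partial(W_{g,1})$.

Put $\mathcal R=\coprod_g\mathcal R_g$, so that $\mathcal R(0)=\mathcal M$. The operad $E_d^\theta$ acts from the right by precomposing $\alpha$. The operad $E_d$ acts from the left by inserting the manifolds and postcomposing their embedded discs with the $\beta_i$. Composition of $\theta$-framed embeddings is strictly associative, so $\mathcal R$ is an $(E_d,E_d^\theta)$-bimodule.

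For an $E_d^\theta$-algebra $A$, the *decorated moduli spaces* are
$$W^\theta_{g,1}[A]:=\mathcal R_g\otimes_{E_d^\theta}A,\qquad W^\theta_{*,1}[A]:=\mathcal R\otimes_{E_d^\theta}A.$$
The latter is an $E_d$-algebra, and its underlying $A_\infty$-structure is boundary-connected sum.

**Remark 2.8.** This is the definition of [Kr, §2.3], with a particular model for the homotopy quotient. In [Kr] the $A_\infty$-structure is not written down on this space. It is imported from the surface operad, where little intervals act by the same insertion of rescaled manifolds. The only difference is that the change of scale is absorbed there by the framing outside the little discs, and here by the framing inside them.

## 3 Decoupling the discs from the manifold

### 3.1 The undecorated moduli space

Let $\mathcal C_\theta$ be the category of $d$-dimensional $\theta$-framed cobordisms, so that $\mathrm B\mathcal C_\theta\simeq\Omega^{\infty-1}\mathrm{MT}\theta$ by [GMTW]. For an object $P$, let $\mathcal N(P)\subseteq\mathcal C_\theta(\emptyset,P)$ consist of those nullbordisms $W$ for which $W\to L$ is $n$-connected. It is a union of path-components of $\coprod_{[W]}\mathrm{Fr}_\partial^\theta(W)/\!\!/\mathrm{Diff}_\partial(W)$. Since $L$ is $n$-connected, it contains every $(n-1)$-connected nullbordism.

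There is a tautological map $\tau_P\colon\mathcal N(P)\to\Omega_{\emptyset,P}\mathrm B\mathcal C_\theta$ to the space of paths from $\emptyset$ to $P$. Up to homotopy, it turns gluing a cobordism into concatenation with a path. The following theorem, which contains that of Madsen and Weiss [MW], holds for all $n\ge1$.

**Theorem 3.1** ([GRW2, Thm. 1.5]). *Suppose that $P$ and $\mathcal N(P)$ are non-empty. Let $H\in\mathcal C_\theta(P,P)$ be a cobordism $([0,1]\times P)\#(S^n\times S^n)$ whose framing is admissible on the summand $W_{1,1}$. Then $\tau_P$ induces an isomorphism*
$$\operatorname{colim}H_*(\mathcal N(P))\longrightarrow\operatorname{colim}H_*(\Omega_{\emptyset,P}\mathrm B\mathcal C_\theta),$$
*where the colimits are formed by repeatedly gluing $H$.*

**Construction 3.2.** Let $P_0$ be the $\theta$-framed boundary of $D^d$. After an isotopy, we may assume that $P_0$ meets $D^{d-1}\times I^\infty$ exactly in $D^{d-1}\times0$, and has the constant framing there.

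As an $A_\infty$-algebra, $\mathcal M$ is equivalent to its Moore version. This is the monoid of manifolds as in Construction 2.6 with $D^d$ replaced by $[0,t]\times D^{d-1}$ for variable $t$, multiplied by juxtaposition. Substituting such a manifold for $[0,t]\times D^{d-1}\subset[0,t]\times P_0$ defines a homomorphism
$$h\colon\mathcal M\to\mathcal C_\theta(P_0,P_0).$$
Gluing $h(W)$ to a nullbordism forms its boundary-connected sum with $W$. In particular, $W\mapsto h(W)\circ D^d$ is the usual identification of $\mathcal M$ with a union of components of $\mathcal N(P_0)$. We put $H:=h(\sigma)$.

**Lemma 3.3.** *As loop spaces, $\Omega\mathrm B\mathcal M\simeq\mathbb Z\times\Omega_0^\infty\mathrm{MT}\theta$.*

*Proof.* The homomorphism $h$ induces a loop map $\varphi\colon\Omega\mathrm B\mathcal M\to\Omega_{P_0}\mathrm B\mathcal C_\theta\simeq\Omega^\infty\mathrm{MT}\theta$. Up to concatenation with the path given by $D^d$, its restriction to $\mathcal M$ is $\tau_{P_0}$. The group-completion theorem gives $H_*(\Omega_0\mathrm B\mathcal M)\cong\operatorname{colim}_gH_*(\mathcal M_g)$. So by Theorem 3.1, $\varphi$ is a homology equivalence between the unit components, and hence an equivalence between them.

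Since $d\ge2$, the space $\mathrm B\mathcal M$ is a connected $H$-space, and its fundamental group is $\mathbb Z$. Multiplying a generating loop with the universal covering map gives an equivalence $S^1\times\widetilde{\mathrm B\mathcal M}\to\mathrm B\mathcal M$. Looping it shows that $\Omega\mathrm B\mathcal M\simeq\mathbb Z\times\Omega_0\mathrm B\mathcal M$ as loop spaces. ∎

### 3.2 Forgetting the discs

Let $\mathrm{cap}\colon\mathcal R_g(r)\to\mathcal M_g$ forget the discs. Fix $\mu\in E_d(2)$ and let $\mathrm{stab}:=\mu(-,\sigma)\colon\mathcal R_g(r)\to\mathcal R_{g+1}(r)$. These two maps commute strictly.

Let $P_r$ be the $\theta$-framed boundary of $D^d$ with $r$ open discs removed. Extend $H$ to an endomorphism $H_r$ of $P_r$ by cylinders on the $r$ inner spheres. Let $K\in\mathcal C_\theta(P_r,P_0)$ consist of the cylinder on $P_0$ and $r$ discs that fill in the inner spheres.

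**Lemma 3.4.** *Filling in the inner spheres, and remembering the discs used, gives an equivalence from a path-component of $\mathcal N(P_r)$ to $\mathcal R_g(r)$. Up to homotopy, $\mathrm{cap}$ corresponds to gluing $K$ and $\mathrm{stab}$ to gluing $H_r$.*

*Proof.* Write $W=W_{g,1}$. The space $\mathrm{Conf}_r(\mathring W)$ is connected and $L$ is simply connected. So by Lemma 2.5(1), the space $\mathrm{Emb}^\theta(\underline r\times D^d,W)$ is connected for each framing of $W$. As $\mathcal M_g$ is connected, so is $\mathcal R_g(r)$.

We may restrict to discs embedded in the interior of $W$. Choose an embedding $\alpha_0$ that underlies a point of $\mathcal R_g(r)$, and put $W'=W\setminus\alpha_0(\underline r\times\mathring D^d)$. By isotopy extension, $\mathrm{Diff}_\partial(W)$ fibres over the orbit of $\alpha_0$, with fibre equivalent to $\mathrm{Diff}_\partial(W')$, and this orbit is a union of path-components. Since $\mathcal R_g(r)$ is connected, only this orbit occurs in it. Therefore
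$$\mathcal R_g(r)\simeq F/\!\!/\mathrm{Diff}_\partial(W'),$$
where $F$ is a union of components of the homotopy fibre of the restriction map $\mathrm{Fr}_\partial^\theta(W)\to\mathrm{Fr}^\theta(\underline r\times D^d)$ over the standard framing.

This restriction is a fibration. Its strict fibre is the space of framings of $W'$ with boundary $P_r$, and $W'$ is $(n-1)$-connected. Thus $\mathcal R_g(r)$ is equivalent to a union of components of $\mathcal N(P_r)$, and being connected, to a single one.

The claim about $\mathrm{cap}$ follows from the construction. The map $\mathrm{stab}$ rescales a manifold and attaches to its outer boundary the complement of the first little disc in $\mu(D^d,\sigma)$. Up to rescaling, this complement is $H$. ∎

**Lemma 3.5.** *For every $r\ge0$, the map $\mathrm{cap}$ induces an isomorphism*
$$\operatorname{colim}_gH_*(\mathcal R_g(r))\longrightarrow\operatorname{colim}_gH_*(\mathcal M_g).$$

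*Proof.* The cobordisms $K\circ H_r$ and $H\circ K$ lie in the same path-component. So gluing $K$ maps the colimits in Theorem 3.1 for $P_r$ to those for $P_0$. On path spaces it acts by concatenation, which is an equivalence. It therefore induces an isomorphism
$$\operatorname{colim}H_*(\mathcal N(P_r))\cong\operatorname{colim}H_*(\mathcal N(P_0)).$$
Each side is a direct sum indexed by the colimit of the sets of path-components, and degree $0$ shows that the two index sets correspond bijectively. By Lemma 3.4, the map in the statement is one of the summands. (This is also a case of [GRW2, Thm. 1.3].) ∎

*Proof of Proposition B.* Let $\underline{\mathcal M}$ be the bimodule that is $\mathcal M$ in every arity, with $E_d$ acting by insertion and $E_d^\theta$ acting trivially. Then $\mathrm{cap}\colon\mathcal R\to\underline{\mathcal M}$ is a map of bimodules. By Convention 2.1 we have $\underline{\mathcal M}\circ X=\mathcal M\times(E_\infty\circ X)$. So $\mathrm{cap}$ induces a map of $E_d$-algebras
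$$\Phi\colon\mathcal R\otimes_{E_d^\theta}A\longrightarrow\underline{\mathcal M}\otimes_{E_d^\theta}A=\mathcal M\times(E_\infty\otimes_{E_d^\theta}A).$$

On both $\mathcal R$ and $\underline{\mathcal M}$, the map $\mathrm{stab}$ is an endomorphism of right modules. On the bar constructions it induces multiplication by $\sigma$. By Lemma 3.5, $\mathrm{cap}$ is a homology equivalence in each arity between the two mapping telescopes of $\mathrm{stab}$. By Reminder 2.2(1), $\Phi$ therefore induces an isomorphism of Pontryagin rings after inverting $\sigma$.

In degree $0$, this says that $\Phi$ identifies the two commutative monoids $\pi_0[\sigma^{-1}]$. Hence $\Phi$ also induces an isomorphism after inverting all of $\pi_0$ on each side. By the group-completion theorem, $\Omega\mathrm B\Phi$ is a homology equivalence of loop spaces, and thus an equivalence. ∎

## 4 Relatively free $E_\infty$-algebras

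In this section $d\ge1$ and $\theta$ are arbitrary. The idea is to forget the relative position of the discs but keep the parametrisation of each one. This leaves an action of $G\simeq\Omega L$, which we divide out afterwards.

**Construction 4.1.** For a monoid $\Gamma$, the operad $E_\infty\rtimes\Gamma$ has $\Gamma^r$ as its space of $r$-ary operations, with composition $(g_i)\circ(h_{ij})=(g_ih_{ij})$. Its algebras are $E_\infty$-algebras on which $\Gamma$ acts by $E_\infty$-maps, and
$$(E_\infty\rtimes\Gamma)\circ X=E_\infty\circ(\Gamma\times X).$$

Let $\mathcal P$ be an operad with $\mathcal P(0)=*$, and put $\Gamma=\mathcal P(1)$. There is an operad map $\mathcal P\to E_\infty\rtimes\Gamma$ whose $i$th coordinate inserts the nullary operation into all inputs but the $i$th. For $\mathcal P=E_d^\theta$, it restricts an embedding to each of its discs. For a $\mathcal P$-algebra $A$, put
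$$Z_{\mathcal P}(A):=(E_\infty\rtimes\Gamma)\otimes_{\mathcal P}A.$$
This is an $E_\infty$-algebra with a $\Gamma$-action, and it is natural in $\mathcal P$ and $A$.

**Lemma 4.2.** *The projection $E_\infty\rtimes\Gamma\to E_\infty$ induces an equivalence $Z_{\mathcal P}(A)_{h\Gamma}\simeq E_\infty\otimes_{\mathcal P}A$, where the homotopy quotient is formed in $\mathrm{Alg}_{E_\infty}$.*

*Proof.* In simplicial degree $p$, the projection is the $\Gamma$-invariant map
$$E_\infty\circ(\Gamma\times X)\to E_\infty\circ X,\qquad X=\mathcal P^{\circ p}\circ A,$$
where $\Gamma$ acts on itself by left translation. We have $(\Gamma\times X)_{h\Gamma}\simeq X$, and the free functor preserves colimits. So the claim holds in each simplicial degree, and homotopy quotients commute with realisations. ∎

**Lemma 4.3.** *For each $E_d^\theta$-algebra $A$, the map of $E_\infty$-algebras $Z_{E_d}(UA)\to Z_{E_d^\theta}(A)$ induced by $\imath$ is an equivalence.*

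*Proof.* Both sides preserve equivalences and realisations in $A$. By Reminder 2.2(2), we may therefore assume that $A=E_d^\theta\circ X$ is free. By Lemma 2.5(3), the inclusion $G\times X\subset A$ then extends to an equivalence of $E_d$-algebras $E_d\circ(G\times X)\to UA$. The augmentations of Reminder 2.2(2) now identify the map in question with
$$E_\infty\circ(E_d(1)\times G\times X)\longrightarrow E_\infty\circ(G\times X),$$
induced by $(\beta,g)\mapsto\imath(\beta)\circ g$. This is an equivalence because $E_d(1)$ is contractible. ∎

**Lemma 4.4.** *For each $E_d$-algebra $M$, we have $\mathrm B^\infty(E_\infty\otimes_{E_d}M)\simeq\Sigma^{\infty-d}\mathrm B^dM$.*

*Proof.* As a functor of $M$, the left side is left adjoint to $Y\mapsto\Omega^\infty Y$, regarded as a functor from spectra to $\mathrm{Alg}_{E_d}$. The right side is left adjoint to $Y\mapsto\Omega^d(\Omega^\infty\Sigma^dY)$. These two right adjoints agree by Reminder 2.3. ∎

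*Proof of Proposition C.* Since $E_d(1)$ is contractible, $Z_{E_d}(UA)\to E_\infty\otimes_{E_d}UA$ is an equivalence. Together with Lemmas 4.3 and 4.4, this gives
$$\mathrm B^\infty Z_{E_d^\theta}(A)\simeq\mathrm B^\infty(E_\infty\otimes_{E_d}UA)\simeq\Sigma^{\infty-d}\mathrm B^dUA.$$
The monoid $G$ acts on the left side. By Lemma 2.5(2), this defines an $A_\infty$-action of $\Omega L$ on the right side. The functor $\mathrm B^\infty$ is a left adjoint and so preserves homotopy quotients. Lemma 4.2 therefore yields
$$\mathrm B^\infty(E_\infty\otimes_{E_d^\theta}A)\simeq\bigl(\mathrm B^\infty Z_{E_d^\theta}(A)\bigr)_{hG}\simeq(\Sigma^{\infty-d}\mathrm B^dUA)_{h\Omega L}.\qquad∎$$

*Proof of Theorem A.* By Proposition B and Reminder 2.3, there is an equivalence of loop spaces
$$\Omega\mathrm B\,W^\theta_{*,1}[A]\simeq\Omega\mathrm B\mathcal M\times\Omega^\infty\mathrm B^\infty(E_\infty\otimes_{E_{2n}^\theta}A).$$
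Lemma 3.3 identifies the first factor, and Proposition C identifies the second. ∎
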